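\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\title{Finite-size scaling of distributed synchronization systems
with cancel-on-completion redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ particles on the real line, advancing according to the
cancel-on-completion redundancy mechanism. The free system is a model of
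distributed synchronization. The system regulated at a left boundary describes
the workloads of $n$ parallel servers. The mechanism is not work-conserving, and
the velocity $v_n$ of the free system, which is also the stability threshold of
the regulated one, is in general not explicit.

We determine how finite systems deviate from their mean-field limit, for
light-tailed non-singular job component sizes with arbitrary exchangeable
dependence. First, $v_n=v_*+\gamma/n+o(1/n)$, where $v_*$ is the speed of the
mean-field traveling wave. Second, on time scale $n$ the free system moves as a
rigid wave whose position is a Brownian motion. Third, we find the scaling limit
of the regulated system in the critical window, where the service speed exceeds
$v_n$ by order $1/n$. The stationary workload profile is the wave, shifted by a
multiple of the logarithm of a Gamma variable, and the shift evolves as an
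explicit one-dimensional diffusion. The proofs rest on a nonlinear functional of
the state, its asymptotic phase, which takes the place of the total workload.
\end{abstract}

\section{Introduction}

\subsection{Model introduction and motivation}

There are $n$ particles on the real line, and jobs arrive as a Poisson process of
rate proportional to $n$. A job picks $d$ particles at random and proposes a
forward jump for each. The jumps are then cut off at the $k$-th smallest of the
proposed positions. This is the $(d,k)$ cancel-on-completion (c.o.c.) mechanism.
Following Stolyar \cite{St21,St25}, we consider two versions of the system.
In the \emph{free} system nothing else happens, and the positions can be read as
the local clocks of processors in a parallel simulation. In the
\emph{left-regulated} system the particles also drift left at speed $v$ and are
stopped at $0$. The positions are then the workloads of $n$
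first-come-first-served servers, in a system where a job sends components to $d$
servers and leaves once $k$ of them are completed.

The free system advances at some velocity $v_n$, and the regulated system is
stable when $v>v_n$. The amount of canceled work depends on the state. Therefore
there is in general no formula for $v_n$, and the total workload has no simple
dynamics. The usual remedy is to pass to the mean-field limit, which has a
traveling wave with shape $\phi$ and speed $v_*$.

That limit leaves three questions about the actual system unanswered. How far is
$v_n$ from $v_*$? How does a finite system move over long times, given that no
force restores the position of a wave? And what happens to the queueing system
close to its capacity, where the delays are largest? This paper answers these
questions.

\subsection{Paper contributions}

We allow several job classes, each with its own $d$, $k$ and exchangeable law of
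component sizes. The sizes have an exponential moment and satisfy two
non-degeneracy conditions. Identical replicas are included, and nothing is
assumed about hazard rates. Informally, the results are as follows. The constants
$\beta,\gamma,\Sigma$ are defined in Section~\ref{sec-ml} in terms of the
mean-field equation.

\begin{itemize}
\item The velocity satisfies $v_n=v_*+\gamma/n+o(1/n)$
(Theorem~\ref{thm-free}(i)). Equivalently, the maximum throughput of $n$ servers
is an affine function of $n$ up to a vanishing error
(Corollary~\ref{cor-capacity}).

\item In steady state the free system is within $O(n^{-1/2})$ of a shift of
$\phi$. On time scale $n$ the shift, less $v_*$ times the elapsed time, is a
Brownian motion with drift $\gamma$ and variance $\Sigma$
(Theorem~\ref{thm-free}(ii),(iii)).

\item Let $v\to v_*$ and $2n(v-v_n)/(\beta\Sigma)\to a\in(0,\infty]$, and let
$\rho$ be the load. The stationary workloads behave jointly as
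\[
W_i\approx\frac1\beta\log\frac1{1-\rho}-\frac1\beta\log\Gamma+X_i .
\]
Here the $X_i$ are i.i.d.\ samples from the wave, and $\Gamma$ is an independent
Gamma variable with shape $a$ and mean $1$, common to all servers
(Theorem~\ref{thm-crit}(ii)).

\item For $a<\infty$, the average workload converges on time scale $n$ to a
Brownian motion with drift, repelled by an exponential potential
(Theorem~\ref{thm-crit}(iii)).
\end{itemize}

The proofs have two main ingredients. The first is a substitute for work
conservation. Let $\Theta(x)$ be the shift of the wave to which the mean-field
limit started from $x$ converges. Under the mean-field dynamics $\Theta$ grows at
exactly the rate $v_*$. We prove that $\Theta$ is analytic near the wave, and
that it counts extra work at position $w$ with a weight $\psi(w)$ that is bounded
away from $0$ and $\infty$.

The second ingredient gives strong concentration of stationary distributions
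without a global stability analysis of the mean-field equation. The dynamics does
not increase the maximum distance between two configurations. Hence contraction
in a small neighborhood of the wave pulls in \emph{every} configuration, by a
fixed amount per round.

\subsection{Prior work}

The closest work is \cite{St25}. It shows that traveling waves exist for a range
of speeds $[v_{min},v_{max}]$, that the limit points of $v_n$ lie in this range,
and that $v_n$ converges when the components are i.i.d.\ with increasing hazard
rate. It also proves steady-state asymptotic independence of the workloads for a
fixed $v>v_{max}$, extending \cite{St21}. It gives no rates, and does not treat
speeds that approach the threshold together with $n$, or the limiting steady
state of the free system. We use its existence theorem for the wave.
Work-conserving mechanisms are studied in \cite{ShSt}, and i.i.d.\ exponential
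replicas with $k=1$ are solved exactly in \cite{Gardner}. For identical
exponential replicas, \cite{Anton} characterizes the threshold through a
saturated system and studies its dependence on $n$; see also the survey
\cite{Survey}. Jonckheere and Shneer \cite{JS} obtain traveling waves from
stationary finite systems of a related type, assuming propagation of chaos in
steady state.

Spare capacity of order one server is the non-degenerate slowdown regime, studied
for join-the-shortest-queue in \cite{GW}. For shortest-of-$d$ routing with
exponential job sizes, Kalimulina \cite{Kal} recently proved a stationary mixture
limit and a diffusion limit in this regime. Theorem~\ref{thm-crit} has the same
form as her results, and our identity \eqref{eq-Y} plays the role of her weighted
balance for the idle servers. Her model is work-conserving, so its threshold is
known exactly and the mean queue length is the slow variable. Here both the
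threshold and the slow variable have to be constructed. Mean-field heavy traffic,
with $n\to\infty$ taken first, is studied in \cite{HVH}.

Diffusion of the phase of a mean-field system on time scale $n$ is known in other
models \cite{BGP,LP}, and the use of the asymptotic phase (the isochron map) for
this purpose is taken from that literature; see also \cite{AM}. Expansions in
$1/n$ around an isolated stable fixed point are developed in \cite{GVH}. For
fronts of Fisher--KPP type the velocity correction is much larger, of order
$\log^{-2}n$ \cite{BD}. Our concentration argument is in the spirit of path
coupling \cite{BuDy}. The limiting diffusion is the generalized Brownian queue of
\cite{OY}.

\subsection{Paper layout}

Sections~\ref{sec-notation}--\ref{sec-tools} contain the notation, the model and
some basic tools. Section~\ref{sec-ml} introduces the wave and the asymptotic
phase. Section~\ref{sec-prelim} states two estimates for finite systems. The main
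results are in Section~\ref{sec-main}. Deferred proofs are in
Section~\ref{sec-proofs}, and Section~\ref{sec-discussion} lists open questions.

\section{Basic notation and terminology}\label{sec-notation}

Let $\cx$ be the set of non-increasing right-continuous functions $x$ on $\R$
with $x(-\infty)=1$ and $x(\infty)=0$. We identify $x$ with the law whose tail
function it is, and write $\bar x$ for its mean. Put
$x^\emptyset=\one_{(-\infty,0)}$. For $W\in\R^n$ put
\[
x_W(w)=\frac1n\#\{i:W_i>w\},\qquad \bar W=\frac1n\sum_iW_i,\qquad
\osc W=\max_iW_i-\min_iW_i .
\]
Inequalities, the operations $\vee,\wedge$, and the addition of scalars act on
vectors coordinatewise. Given $\eta>0$, define
\[
\|u\|_{(s)}=\sup_w e^{\eta|w-s|}|u(w)|,\qquad \|u\|=\|u\|_{(0)},
\]
and let $\cB$ be the Banach space of complex Borel functions with
$\|u\|<\infty$. The symbol $D$ denotes the Fr\'echet derivative, $\Rightarrow$
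denotes convergence in distribution, and $B(\cdot)$ is a standard Brownian
motion. Positive constants $C,c,\kappa$ may change from line to line and do not
depend on $n$.

\section{Model}

\subsection{Free and left-regulated systems}

There are finitely many job classes $j$. Class $j$ has a rate $\sigma_j>0$,
integers $1\le k_j\le d_j$, and an exchangeable law on $\R_+^{d_j}$ of the
component sizes $\xi=(\xi_1,\dots,\xi_{d_j})$. None of these depends on $n$. Put
$\bar d=\max_jd_j$.

Class $j$ jobs arrive as a Poisson process of rate $n\sigma_j$. A job selects
$d_j$ distinct particles uniformly at random and draws $\xi$ independently. If
the selected positions are $y_1,\dots,y_{d_j}$, the new ones are
\begin{equation}\label{eq-rule}
y_i'=y_i\vee\big((y_i+\xi_i)\wedge y^*\big),
\end{equation}
where $y^*$ is the $k_j$-th smallest of the numbers $y_l+\xi_l$. The state is
$W(t)\in\R^n$. In the free system it is constant between arrivals. In the
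regulated system with speed $v>0$ it lies in $\R_+^n$, and between arrivals
$W(t+s)=(W(t)-vs)\vee0$. A stationary regime of the free system means one for the
process viewed modulo common shifts of all coordinates.

\subsection{Assumptions on job component size distributions}

The following is assumed throughout.

\begin{assumption}\label{ass}
(i) In every class, $\xi_1$ has a finite exponential moment.

(ii) There is a class with $k_j<d_j$ in which, with positive probability, fewer
than $k_j$ components have size zero.

(iii) There is a class in which the law of $\xi_1$ has a non-zero absolutely
continuous part.
\end{assumption}

Condition (ii) is Assumption 3.3 of \cite{St25}. We do not need Assumption 3.4 of
that paper, which excludes identical replicas. Define the measures
\[
\nu_-=\sum_j\sigma_jd_j\,\mathrm{Law}_j(\xi_1),\qquad
\nu_+=\sum_{j:\,k_j=d_j}\sigma_jd_j\,\mathrm{Law}_j(\xi_1),
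\]
and put $\alpha=\nu_-(\R_+)$ and $v_\pm=\int z\,\nu_\pm(dz)$. These are the jump
measures and velocities of a particle far behind ($-$) or far ahead of ($+$) all
the others.

\section{Useful tools}\label{sec-tools}

\subsection{Monotonicity, velocity and stability}

The map \eqref{eq-rule} is monotone and commutes with common shifts. This gives
the following.

\begin{lem}\label{lem-mono}
For two free systems, or two regulated systems, with the same job input, the
relation $W\le\tilde W\le W+r$ with a constant $r\ge0$ is preserved in time.
\end{lem}

The next fact is an instance of the saturation rule \cite{BF}.

\begin{lem}\label{lem-stab}
In the free system, $\max_iW_i(t)/t$ converges w.p.1 to a constant $v_n$, and
$\min_iW_i(t)/t$ also converges to a constant. The regulated system is positive
Harris recurrent if $v>v_n$, and transient if $v<v_n$.
\end{lem}

\emph{Proof.} By Lemma~\ref{lem-mono} we may take $W(0)=0$. The maximum is then
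subadditive and the minimum superadditive, so Kingman's theorem gives the limits,
w.p.1 and in $L^1$. The regulated process dominates the free process minus $vt$,
which gives transience. If $v>v_n$, choose $T$ with $\E\max_iW_i(T)<vT$ for the
free system started at $0$. A regulated state with maximum $m\ge vT$ is dominated
by the state with all coordinates equal to $m$, and the latter does not feel the
boundary before time $T$. Hence the maximum has a uniformly negative drift over
time $T$. From a bounded set the empty state is reached with probability bounded
below, so Foster's criterion applies. $\Box$

\subsection{Generator}

A job changes $x_W$ to $x_W+\Delta/n$, where $\Delta=\sum_i\one_{[y_i,y_i')}$.
For a function $g$ of the job, put
\[
\J_x[g]=\sum_j\sigma_j\E_j\,g,\qquad
\J'_x[g]=\sum_j\sigma_j\binom{d_j}{2}\big(\E_j\,g-\E_j^=g\big).
\]
Under $\E_j$ the job has class $j$, and the $y_i$ are i.i.d.\ with law $x$,
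independent of $\xi$. The expectation $\E^=_j$ is the same except that $y_2=y_1$.
Let $\J^n$ be defined like $\J_x$, with the $y_i$ sampled without replacement
from the current state $W$.

Suppose that $g$ is symmetric in the pairs $(y_i,\xi_i)$, and that
$|g|\le\sum_i\hat g(y_i,\xi)$. Splitting a sample with replacement according to
which indices coincide gives
\begin{equation}\label{eq-sampling}
\J^n[g]=\J_{x_W}[g]+\frac1n\J'_{x_W}[g]
+O(n^{-2})\,\J_{x_W}\Big[\sum_i\hat g(y_i,\xi)\Big].
\end{equation}

For a function $G$ of the state, let $\nabla G$ be its change due to a job, and
define
\[
\cA_0G=n\,\J^n[\nabla G],\qquad \cA G=\dot G+\cA_0G .
\]
Here $\dot G$ is the right derivative along the motion between arrivals. It is
zero in the free system. Suppose that $G$ is $C$-Lipschitz in the maximum norm.
Then $\dot G$ exists at almost all times, $|\cA G|\le Cn$, and
$G(W(t))-\int_0^t\cA G$ has martingale increments. If $G(W(t))$ is also
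stationary, then $\E\,\cA G=0$, since an integrable difference of two identically
distributed variables has mean zero.

\section{Mean-field limits}\label{sec-ml}

Let $P_j(p_2,\dots,p_{d_j})$ be the probability of at least $d_j-k_j$ successes
in independent trials with success probabilities $p_2,\dots,p_{d_j}$. It is a
polynomial, and $0\le\partial_lP_j\le1$ on the unit cube. The first selected
particle crosses level $w$ exactly when $y_1\le w<y_1+\xi_1$ and at least
$d_j-k_j$ of the other proposed positions exceed $w$. Thus $H(x)=\J_x[\Delta]$ is
given by
\begin{equation}\label{eq-H}
H(x)(w)=\sum_j\sigma_jd_j\,\E_j\Big[\big(x(w-\xi_1)-x(w)\big)
P_j\big(x(w-\xi_2),\dots,x(w-\xi_{d_j})\big)\Big].
\end{equation}
This formula makes sense for any bounded $x$. For uniformly bounded $x$ and $y$,
\begin{equation}\label{eq-Lip}
|H(x)-H(y)|(w)\le C|x-y|(w)+C\int|x-y|(w-z)\,\nu_-(dz).
\end{equation}

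We quote the following from \cite[Proposition 5.2 and Theorem 7.2]{St25}. It
requires only finite second moments and Assumption~\ref{ass}(ii).

\begin{prop}\label{prop-known}
For each initial state $x\in\cx$, the equation $\partial_tx=H(x)$ has a unique
solution $\Phi_tx\in\cx$. It is the limit of the free particle systems as
$n\to\infty$. There exist $v_*>0$ and a Lipschitz function $\phi\in\cx$ with
\begin{equation}\label{eq-wave}
-v_*\phi'=H(\phi).
\end{equation}
\end{prop}

We fix such a pair $(v_*,\phi)$, and write $f=-\phi'$ and
$\phi_s=\phi(\cdot-s)$. The flow $\Phi_t$ preserves order and commutes with
shifts, because the particle systems do. By \eqref{eq-Lip} it is Lipschitz in the
uniform and $L^1$ distances. The flow in the moving frame is
$\Psi_tx=(\Phi_tx)(\cdot+v_*t)$, and it fixes every $\phi_s$.

\begin{lem}\label{lem-wave}
The wave is smooth, $f>0$, and $v_+<v_*<v_-$. Consequently there is a unique
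$\beta>0$ with
\[
\int(1-e^{-\beta z})\,\nu_-(dz)=v_*\beta,
\]
and we can fix $\theta\in(0,\beta)$ such that
$\E_j\exp(\theta\sum_i\xi_i)<\infty$ for all $j$ and
\begin{equation}\label{eq-gap}
\int(1-e^{-\zeta z})\,\nu_-(dz)>v_*\zeta\ \ (0<\zeta<\beta),\qquad
\int(e^{\zeta z}-1)\,\nu_+(dz)<v_*\zeta\ \ (0<\zeta\le\theta).
\end{equation}
Moreover $|\phi-x^\emptyset|+f+|f'|\le Ce^{-\theta|w|}$, and
$1-\phi(w)\le C_\zeta e^{\zeta w}$ for every $\zeta\in(0,\beta)$.
\end{lem}

The proof is in Section~\ref{sec-pf-wave}. The rate of canceled crossings of
level $w$ is
\[
Q(x)(w)=\J_x\big[\#\{i:y_i'\le w<y_i+\xi_i\}\big]
=\int\big(x(w-z)-x(w)\big)\,\nu_-(dz)-H(x)(w).
\]
A canceled crossing needs two selected particles in $(-\infty,w]$, so
$Q(x)\le C(1-x)^2$. Also $Q(\phi)>0$. Hence we can choose the origin of the wave
so that
\begin{equation}\label{eq-norm}
\int e^{-\beta w}Q(\phi)(w)\,dw=v_* .
\end{equation}

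The next proposition constructs the asymptotic phase. Its proof, in
Section~\ref{sec-pf-phase}, also defines $\phi_s$ for small complex $s$.

\begin{prop}\label{prop-phase}
Let $\eta\in(0,\theta)$. There is a ball
$\cU=\{x:\|x-\phi\|<\delta_0\}$ in $\phi+\cB$ on which all the maps $\Psi_t$,
$t\ge0$, are defined and holomorphic, and there is a holomorphic function
$\Theta$ on $\cU$ with the following properties.

(i) $|\Theta(x)|\le C\|x-\phi\|$ and
$\|\Psi_tx-\phi_{\Theta(x)}\|\le Ce^{-\kappa t}\|x-\phi\|$. For real $x$, the
value $\Theta(x)$ is real and
\begin{equation}\label{eq-cons}
D\Theta(x)H(x)=v_* .
\end{equation}

(ii) $\Theta$ is continuous on $\cU$ in the $L^1$ distance. We have
$D\Theta(\phi)u=\int\psi u$, where $\psi$ is Lipschitz, is bounded away from $0$
and $\infty$, and has a limit $\psi_-$ at $-\infty$.

(iii) If $x\le y$ belong to $\cx$ and are within distance $\delta<\delta_0$ of
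$\phi$, then
\[
\Theta(y)-\Theta(x)=e^{O(\delta)}\int\psi\,(y-x).
\]
\end{prop}

By (ii) and Cauchy's formula, $D\Theta(x)u$ and $D^2\Theta(x)(u,u)$ are
$L^1$-continuous in $u$ on bounded subsets of $\cB$. In particular $D\Theta(x)$
is integration against a function, and so it commutes with $\J_x$.

We extend $\Theta$ to all configurations by
\[
\Theta(W)=\limsup_{t\to\infty}\ \inf\{w:(\Psi_tx_W)(w)\le\phi(0)\}.
\]
This is finite. Indeed, $x_W$ lies between shifts of $\phi\one_{(-\infty,M)}$ and
$\phi\vee\one_{(-\infty,-M)}$, and these two functions belong to $\cU$ for large
$M$. By (i), the new definition agrees with the old one when $x_W\in\cU$. The
extended $\Theta$ is monotone and satisfies $\Theta(W+r)=\Theta(W)+r$. Hence it
is $1$-Lipschitz in the maximum norm. We apply Proposition~\ref{prop-phase}
around any $\phi_s$ by shifting.

The constants in the main results are $\beta$, $\psi_-$ and
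\begin{equation}\label{eq-const}
\Sigma=\J_\phi\Big[\Big(\int\psi\Delta\Big)^2\Big]>0,\qquad
\gamma=\J'_\phi\Big[\int\psi\Delta\Big]
+\frac12\,\J_\phi\big[D^2\Theta(\phi)(\Delta,\Delta)\big].
\end{equation}
They do not depend on $\eta$. We also need a finite-time estimate, proved in
Section~\ref{sec-pf-noise}.

\begin{lem}\label{lem-noise}
For fixed $t$ and $p$, uniformly in the initial state of the free system,
\[
\pr\big\{\sup_w|x_{W(t)}-\Phi_tx_{W(0)}|>n^{-1/3}\big\}=O(n^{-p}).
\]
\end{lem}

\section{Preliminary results on stationary distributions}\label{sec-prelim}

From now on $\eta=\theta/200$, unless stated otherwise. In this section the
system is either free, or regulated with speeds $v=v^n>v_n$ such that
$v^n\to v_*$. In the latter case $\iota$ denotes the fraction of particles at
$0$, that is, of idle servers. We abbreviate $\Theta(W)$ to $\Theta$.

\begin{prop}\label{prop-conc}
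The free system has a stationary regime for all large $n$. For either system
there are numbers $\delta_n\to0$ such that, in any stationary regime and for
large $n$, the event
\[
\Omega_n=\{\|x_W-\phi_\Theta\|_{(\Theta)}\le\delta_n\}
\]
has probability at least $1-n^{-3}$. For the regulated system this remains true
when the condition $\Theta\ge1/\delta_n$ is included in $\Omega_n$, and we do
include it.
\end{prop}

\begin{prop}\label{prop-exp}
Put $\Xi=\exp(\frac\eta2\sum_i\xi_i)\sum_i\exp(\frac\eta4|y_i-\Theta|)$.
Uniformly on $\Omega_n$,
\begin{gather}
0\le\nabla\Theta\le C\,\Xi/n,\qquad \J^n[\Xi^3]\le C,\label{eq-Xi}\\
\cA_0\Theta=v_*+\frac\gamma n+o\Big(\frac1n\Big),\qquad
n\,\J^n[(\nabla\Theta)^2]=\frac\Sigma n+o\Big(\frac1n\Big).\label{eq-drift}
\end{gather}
In the regulated system, whenever the derivative exists,
\begin{equation}\label{eq-bdry}
\dot\Theta=-v+(\psi_-+o(1))\,v\,\iota .
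\end{equation}
\end{prop}

The proofs are in Sections~\ref{sec-pf-conc} and \ref{sec-pf-exp}.

\section{Main results}\label{sec-main}

Assumption~\ref{ass} is in force. Convergence of processes is in the Skorohod
space.

\begin{thm}\label{thm-free}
Consider the free system in any stationary regime, and let $n\to\infty$.

(i) For large $n$ every particle has velocity $v_n$, and
\[
v_n=v_*+\frac\gamma n+o\Big(\frac1n\Big).
\]

(ii) $x_W(\cdot+\bar W)\to\phi(\cdot+\bar\phi)$ uniformly, in probability.
Moreover
\[
\E\Big[1\wedge\inf_s\int(x_W-\phi_s)^2\,dw\Big]\le\frac Cn .
\]

(iii) $\bar W(nt)-\bar W(0)-nv_*t\ \Rightarrow\ \gamma t+\sqrt\Sigma\,B(t)$ as
processes in $t\ge0$.
\end{thm}

The proof is in Section~\ref{sec-pf-free}. The theorem shows in particular that
neither $v_*$ nor $\phi$ (up to a shift) depends on the choice made after
Proposition~\ref{prop-known}.

\begin{cor}\label{cor-capacity}
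Let $\sum_j\sigma_j=1$. Consider $n$ servers of unit speed, where jobs arrive at
total rate $\Lambda$ and have class $j$ with probability $\sigma_j$. The supremum
of the rates $\Lambda$ for which the system is stable equals
\[
\frac n{v_*}-\frac\gamma{v_*^2}+o(1).
\]
\end{cor}

\emph{Proof.} After a time change this is the regulated system with
$v=n/\Lambda$. By Lemma~\ref{lem-stab} the supremum is $n/v_n$. $\Box$

\begin{thm}\label{thm-crit}
Consider the stationary regulated systems with speeds $v^n>v_n$, where
$v^n\to v_*$ and
\[
a_n=\frac{2n(v^n-v_n)}{\beta\Sigma}\to a\in(0,\infty].
\]
Let $\rho_n=\pr\{W_1>0\}$ and $b_n=\beta^{-1}\log(1/(1-\rho_n))$. Let
$Z=-\beta^{-1}\log\Gamma$, where $\Gamma$ has the Gamma law with shape $a$ and
mean $1$ (and $\Gamma=1$ if $a=\infty$).

(i) $1-\rho_n\sim(v^n-v_n)/(\psi_-v_*)$.

(ii) $x_W(\cdot+b_n)\Rightarrow\phi_Z$. For each fixed $m$,
\[
(W_1-b_n,\dots,W_m-b_n)\Rightarrow(Z+X_1,\dots,Z+X_m),
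\]
where the $X_i$ are i.i.d.\ with law $\phi$ and independent of $Z$.

(iii) If $a<\infty$, the process $\bar W(nt)-b_n-\bar\phi$ converges in
distribution to the solution of
\[
dZ(t)=\frac{a\beta\Sigma}2\big(e^{-\beta Z(t)}-1\big)\,dt+\sqrt\Sigma\,dB(t),
\]
where $Z(0)$ is distributed as $Z$ and independent of $B$.
\end{thm}

The proof is in Section~\ref{sec-pf-crit}. By Theorem~\ref{thm-free}(i), a finite
value of $a$ corresponds to
\[
n(v^n-v_*)\to\gamma+a\beta\Sigma/2 .
\]
So the window is centered at the corrected threshold. Response times follow from
(ii), since the response time of a job is $y^*/v^n$. For class $j$, the limit law
of $y^*-b_n$ is that of $Z$ plus the $k_j$-th smallest of the $X_i+\xi_i$.

As an example, take a single $(d,1)$ class, $d\ge2$, with rate $\sigma$ and
i.i.d.\ exponential sizes of mean $1$. Each job then adds a total work that is
exponential with mean $1$, whatever the state. Hence $\Theta(x)=\bar x-\bar\phi$,
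$\psi\equiv1$, $v_*=\sigma$, $\gamma=0$ and $\Sigma=2\sigma$. One finds
$\beta=d-1$ and $\phi(w)=(1+e^{(d-1)w})^{-d/(d-1)}$, and
$a=\lim n(1-\rho_n)/(d-1)$.

\section{Proofs}\label{sec-proofs}

\subsection{Proof of Lemma~\ref{lem-wave}}\label{sec-pf-wave}

Smoothness follows by repeatedly differentiating \eqref{eq-wave}. Since
$v_*f\le\alpha(1-\phi)$, Gronwall's inequality gives $\phi<1$ everywhere. If
$\phi$ had a first zero $w$, then $f(w)=0$, while $H(\phi)(w)>0$ by
Assumption~\ref{ass}(ii). So $\phi>0$. In \eqref{eq-H} we have
$P_j\ge\phi(w)^{\bar d}$, and therefore
\[
v_*f(w)\ge\phi(w)^{\bar d}\int\big(\phi(w-z)-\phi(w)\big)\,\nu_-(dz).
\]
Fix $z_0>0$ with $\nu_-[z_0,\infty)>0$. If $f(w)=0$, then $\phi$ is constant on
$[w-z_0,w]$. By iteration it is constant on $(-\infty,w]$, contrary to $\phi<1$.
So $f>0$.

Now integrate \eqref{eq-wave} over $w$. We have $P_j=1$ if $k_j=d_j$, and
$0<P_j<1$ otherwise. This gives $v_+<v_*<v_-$. The existence of $\beta$ and
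$\theta$, and \eqref{eq-gap}, follow by convexity.

For the tails, let
$\tilde K(w,dz)=\sum_j\sigma_jd_j\E_j[P_j;\xi_1\in dz]$, with the arguments of
$P_j$ as in $H(\phi)(w)$. Then $\tilde K(w,\cdot)\le\nu_-$, and
$\tilde K(w,\cdot)\to\nu_\pm$ in total variation as $w\to\pm\infty$. The operator
\[
\tilde\cL u(w)=v_*u'(w)+\int\tilde K(w,dz)\big(u(w-z)-u(w)\big)
\]
annihilates $\phi$ and the constants. By \eqref{eq-gap},
$\tilde\cL e^{-\theta w}<0$ for $w\ge M$ if $M$ is large. The function
$u=\phi-e^{-\theta(w-M)}$ is non-positive on $(-\infty,M]$ and vanishes at
$+\infty$. At a positive maximum we would have $\tilde\cL u\le0$, whereas
$\tilde\cL u>0$ on $[M,\infty)$. Hence $u\le0$. The same argument applies to
$1-\phi-e^{\zeta(w+M)}$ for $\zeta\in(0,\beta)$. The bounds on $f$ and $f'$
follow from \eqref{eq-wave} and its derivative. $\Box$

\subsection{Proof of Proposition~\ref{prop-phase}}\label{sec-pf-phase}

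By \eqref{eq-H} and Lemma~\ref{lem-wave}, $u\mapsto H(\phi+u)$ is a continuous
polynomial map of $\cB$ into itself. Therefore $\Phi_t$ extends to a flow that is
holomorphic, in time and in the initial state, near the orbit $\phi_{v_*t}$. In
particular $\phi_s=\Phi_{s/v_*}\phi$ extends holomorphically to small complex
$s$, and $\Psi_t\phi_s=\phi_s$ persists by analytic continuation.

\emph{Step 1: spectral gap.} For $x\in\cx$,
\[
DH(x)u(w)=\int K_x(w,dz)\,u(w-z)-b_x(w)u(w),
\]
where $b_x=\sum_j\sigma_jd_j\E_jP_j\in[0,\alpha]$ and
\[
K_x(w,dz)=\sum_j\sigma_jd_j\E_j\Big[P_j\one\{\xi_1\in dz\}
+\big(x(w-\xi_1)-x(w)\big)\sum_{l\ge2}\partial_lP_j\,\one\{\xi_l\in dz\}\Big].
\]
Since $K_x\ge0$, the linearized flow along a trajectory in $\cx$ is given by a
non-negative kernel. Write $K=K_\phi$, $b=b_\phi$ and $q(w)=K(w,\R_+)-b(w)$. By
Lemma~\ref{lem-wave},
\begin{equation}\label{eq-K}
\begin{gathered}
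\phi(w)^{\bar d}\nu_-\le K(w,\cdot)\le\bar d\,\nu_-,\qquad
0\le q(w)\le Ce^{-\theta|w|},\\
\|K(w,\cdot)-\nu_\pm\|_{TV}\le Ce^{\mp\theta w}.
\end{gathered}
\end{equation}
The semigroup $S_t=D\Psi_t(\phi)$ satisfies $S_tf=f$. On smooth functions its
generator is
\[
\cL u=v_*u'+\int K(w,dz)\big(u(w-z)-u(w)\big)+qu .
\]
Let $r(w)=1/\cosh(\eta w)$. By \eqref{eq-K} and \eqref{eq-gap}, the ratio
$\cL r/r$ has negative limits at $\pm\infty$. As $f>0$, it follows that
$\cL r\le-\kappa r+Cf$, and hence $S_1r\le e^{-\kappa}r+Cf$.

Consider the Markov kernels $\Pi_tg=S_t(fg)/f$. The function $r/f$ is bounded
away from $0$ and has bounded sublevel sets, and
$\Pi_1(r/f)\le e^{-\kappa}r/f+C$.

For $u\ge0$ and $w$ in a bounded interval $I$, the $m$-th term of the Duhamel
series and the first bound in \eqref{eq-K} give
\[
S_1u(w)\ge c_{m,I}\int u(w+v_*-z)\,\nu_-^{*m}(dz).
\]
By Assumption~\ref{ass}(iii), for a suitable $m$ the measure $\nu_-^{*m}$
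dominates a multiple of Lebesgue measure on an interval longer than $I$. So the
measures $\Pi_1(w,\cdot)$, $w\in I$, dominate a common non-zero measure.

Harris' theorem \cite{HM} states that such a drift condition, together with
minorization on the sublevel sets, gives a unique invariant probability $\pi$.
The Lyapunov function is $\pi$-integrable, and $\Pi_1^m\to\pi$ geometrically in
the supremum norm weighted by it. Put $\ell(u)=\pi(u/f)$. Then $\ell(f)=1$ and
\begin{equation}\label{eq-spec}
\|S_mu-\ell(u)f\|\le Ce^{-\kappa m}\|u\|,\qquad m=1,2,\dots
\end{equation}
By uniqueness of $\pi$, we have $\ell S_t=\ell$ for all $t$, and $\ell$ does not
depend on $\eta$.

\emph{Step 2: the density of $\ell$.} Write $\ell(u)=\int u\,d\psi$. By Step 1,
$\int e^{-\zeta|w|}d\psi<\infty$ for every $\zeta>0$. Let
$K(w,dz)=k(w,z)\nu_-(dz)$. Since $\ell(\cL u)=0$ for test functions $u$, we have
\begin{equation}\label{eq-adj}
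v_*\psi'(w)=\int k(w+z,z)\psi(w+z)\,\nu_-(dz)-b(w)\psi(w)
\end{equation}
in the sense of distributions. The right side is a measure that integrates
$e^{-\zeta|w|}$. So $\psi$ is a function with $\psi\le C_\zeta e^{\zeta|w|}$ for
all $\zeta>0$, and then \eqref{eq-adj} shows that it is locally Lipschitz.

By \eqref{eq-adj}, $e^{\alpha w/v_*}\psi$ is non-decreasing. If $\psi$ had a
zero, it would have a last zero $w_0$ and would vanish on $(-\infty,w_0]$. But
the right side of \eqref{eq-adj} would then be positive on $(w_0-z_0,w_0)$.
Hence $\psi>0$.

Put $\bar K(w,y)=K(w,(y,\infty))$ and $\bar\nu_\pm(y)=\nu_\pm(y,\infty)$. Define
\[
J(s)=v_*\psi(s)-\int_0^\infty\bar K(s+y,y)\,\psi(s+y)\,dy .
\]
Equation \eqref{eq-adj} says that $J'=q\psi$. So $J$ is non-decreasing, with
finite limits $J(\pm\infty)$. Define $J_\pm$ like $J$, with $\bar\nu_\pm(y)$ in
place of $\bar K(s+y,y)$. By \eqref{eq-K},
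\[
|\bar K(w,y)-\bar\nu_\pm(y)|\le C\min(e^{-\theta y},e^{\mp\theta w}).
\]
Since $\psi$ grows subexponentially, $J_\pm(s)\to J(\pm\infty)$ as
$s\to\pm\infty$.

The map $\psi\mapsto J_\pm$ is a convolution with symbol
$v_*-\int_0^\infty e^{\lambda y}\bar\nu_\pm(y)\,dy$. At $\lambda=0$ the symbol
equals $v_*-v_\pm\ne0$. A zero at $\lambda=i\omega\ne0$ would mean
$i\omega v_*=\int(e^{i\omega z}-1)\nu_\pm(dz)$. Taking real parts shows that the
integrand vanishes almost everywhere, which is impossible. The symbol tends to
$v_*$ at infinity, so it has no zeros in some strip
$|\mathrm{Re}\,\lambda|\le\zeta$. By Wiener's lemma for the algebra
$L^1(e^{\zeta|y|}dy)$ with a unit adjoined \cite{GRS}, there are functions
$G_\pm$ in this algebra with $\psi=J_\pm/v_*+G_\pm*J_\pm$. Dominated convergence
now gives
\[
\psi(\pm\infty)=J(\pm\infty)/(v_*-v_\pm).
\]

Both limits are positive. Suppose $\psi(-\infty)=0$. Then $J\ge0$ everywhere.
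Multiply by $e^{\theta s}$ and integrate over $s\le M$ to get
\[
v_*\int_{-\infty}^M\psi(w)e^{\theta w}dw\ge
\int_{-\infty}^M\psi(w)e^{\theta w}\int_0^\infty\bar K(w,y)e^{-\theta y}\,dy\,dw .
\]
For very negative $M$ the inner integral exceeds $v_*$ by \eqref{eq-gap}, a
contradiction. Suppose $\psi(+\infty)=0$. Then $J\le0$ everywhere. Multiplying by
$e^{-\theta s}$ and integrating over $s\ge M$ gives a contradiction in the same
way, because $\int_0^\infty\bar K(w,y)e^{\theta y}dy<v_*$ for large $w$. Thus
$\psi$ is bounded away from $0$ and $\infty$, and it is Lipschitz by
\eqref{eq-adj}.

\emph{Step 3: the phase.} Near $\phi$, use the holomorphic coordinates
$x=\phi_s+u$ with $\ell(u)=0$. The coordinate $s=s(x)$ is a function of
$\ell(x-\phi)$, and $Ds(\phi)=\ell$. By \eqref{eq-spec} we can choose $T$ so that
$S_T$ has norm at most $1/4$ on $\ker\ell$. The map $\Psi_T$ fixes the points
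$(s,0)$. So in a small neighborhood it takes $(s,u)$ to a point $(s',u')$ with
\[
\|u'\|\le\|u\|/2,\qquad |s'-s|\le C\|u\| .
\]
On a smaller ball, $s(\Psi_{mT}x)$ therefore converges uniformly and
geometrically as $m\to\infty$. The limit $\Theta(x)$ is holomorphic, and the two
bounds in (i) follow. Also $D\Theta(\phi)=\ell$, because $\ell S_T=\ell$.

For real $x$, the bounds in (i) show that shifting $x$ by a small $r$ adds $r$ to
$\Theta$, and that $\Theta(\Phi_tx)=\Theta(x)+v_*t$ for small $t$. This gives
\eqref{eq-cons}. Each function $s(\Psi_{mT}x)$ is $L^1$-continuous, by
\eqref{eq-Lip} and the boundedness of $\psi$. Hence so is their uniform limit.
This proves (i) and (ii).

\emph{Step 4: proof of (iii).} We decrease $\delta_0$ so that trajectories
started in $\cU$ stay in the ball of Step 3. Let $x\in\cx$ with
$\|x-\phi\|\le\delta$, let $s=\Theta(x)$, and let $0\le u\in\cB$. Put
$u_t=D\Phi_t(x)u\ge0$ and
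\[
m(t)=\int\psi(w-s-v_*t)\,u_t(w)\,dw .
\]
By \eqref{eq-adj},
\[
m'(t)=\int\psi(\cdot-s-v_*t)\,\big[DH(\Phi_tx)-DH(\phi_{s+v_*t})\big]u_t .
\]
By (i) and the two-sided bounds on $\psi$,
\[
|m'(t)|\le C\delta e^{-\kappa t}\int u_t\le C\delta e^{-\kappa t}m(t).
\]
Next, $D\Theta(x)u=D\Theta(\Psi_tx)D\Psi_t(x)u$. The functions $D\Psi_t(x)u$ are
bounded in $\cB$ by Cauchy's estimate. The functionals $D\Theta(\Psi_tx)$
converge in norm to $D\Theta(\phi_s)$, which has density $\psi(\cdot-s)$.
Therefore
\[
D\Theta(x)u=m(\infty)=e^{O(\delta)}m(0)=e^{O(\delta)}\int\psi u .
\]
The last step uses $|s|\le C\delta$ and the fact that $\log\psi$ is Lipschitz.
Integrating along the segment from $x$ to $y$ gives (iii). $\Box$

\subsection{Proof of Lemma~\ref{lem-noise}}\label{sec-pf-noise}

Fix $w$. By \eqref{eq-sampling}, the drift of $x_{W(t)}(w)$ is
$H(x_{W(t)})(w)+O(1/n)$. Its jumps are at most $\bar d/n$ and occur at rate at
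most $Cn$. By Burkholder's inequality its martingale part is $O(n^{-1/2})$ in
every $L^p(\pr)$. Then \eqref{eq-Lip} and the inequalities of Minkowski and
Gronwall give
\[
\sup_w\big\|x_{W(t)}(w)-\Phi_tx_{W(0)}(w)\big\|_{L^p(\pr)}\le C_{p,t}\,n^{-1/2}.
\]
The same bound holds for left limits in $w$. Both functions are monotone. So, up
to an error $1/n$, their uniform distance is controlled by the values and left
limits at $n$ quantiles of the deterministic one. Markov's inequality with a
large $p$ and a union bound complete the proof. $\Box$

\subsection{Proof of Proposition~\ref{prop-conc}}\label{sec-pf-conc}

The first lemma controls particles that are far from the bulk.

\begin{lem}\label{lem-tail}
For $\zeta\in(0,\beta)$ there are $\kappa,\delta_*>0$ such that, for all $i$ and
$s$,
\begin{align*}
\cA_0e^{-\zeta W_i}&\le-(v_*\zeta+\kappa)e^{-\zeta W_i}+Ce^{-\zeta s}
&&\text{if }x_W(s)\ge1-\delta_*,\\
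\cA_0e^{\theta W_i}&\le(v_*\theta-\kappa)e^{\theta W_i}+Ce^{\theta s}
&&\text{if }x_W(s)\le\delta_* .
\end{align*}
\end{lem}

\emph{Proof.} Suppose that the particle is selected, say as $y_1$. With
probability at least $1-2\bar d\delta_*$, independently of $\xi$, the other
selected particles are all in $(s,\infty)$ in the first case, and all in
$(-\infty,s]$ in the second. On this event $y_1'\ge(y_1+\xi_1)\wedge s$ in the
first case. In the second case $y_1'\le y_1\vee(s+\sum_l\xi_l)$, provided that
$k_j<d_j$. In all other situations use $y_1\le y_1'\le y_1+\xi_1$. Now apply
\eqref{eq-gap} and take $\delta_*$ small. $\Box$

Put
\[
V(W,s)=\frac1n\sum_i\big(e^{\theta(W_i-s)}+e^{-\theta(W_i-s)}\big).
\]
Fix $\delta_1\le\min(\delta_0/2,1/4)$ so small that $|\Theta(x)|\le1$ whenever
$\|x-\phi\|\le\delta_1$. The second lemma gives contraction near the wave. For
the free system we put $v=0$.

\begin{lem}\label{lem-round}
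There is an integer $T$ with the following property. Let the initial state $W$
satisfy $\varepsilon=\|x_W-\phi_s\|_{(s)}\le\delta_1$. In the regulated case let
$s\ge s_0$, where $s_0$ is large. Put $s'=\Theta(W)+(v_*-v)T$. Then for large $n$
there is an event $E$ with $\pr(E)\ge1-n^{-20}$ such that
\[
\E[V(W(T),s');E]\le\tfrac12V(W,s)+C,
\]
and such that on $E\cap\{V(W(T),s')\le n^{30}\}$
\[
\|x_{W(T)}-\phi_{s'}\|_{(s')}\le\tfrac12\varepsilon+o(1).
\]
The term $o(1)$ vanishes as $n,s_0\to\infty$, uniformly in $W$ and $s$.
\end{lem}

\emph{Proof.} Consider first the free system, with $s=0$. Let $E$ be the event
that $\sup_w|x_{W(m)}-\Phi_mx_W|\le n^{-1/3}$ for $m=1,\dots,T$. Its probability
is controlled by Lemma~\ref{lem-noise}. Take $\delta_*$ from Lemma~\ref{lem-tail}
with $\zeta=\theta$. By Proposition~\ref{prop-phase}(i), and because particles
never move left, on $E$ we have
\[
x_{W(t)}(v_*t-M)\ge1-\delta_*,\qquad x_{W(t)}(v_*t+M)\le\delta_*\qquad(t\le T),
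\]
with a constant $M$ that does not depend on $T$. Until the first time that one of
these inequalities fails, Lemma~\ref{lem-tail} bounds the drift of
$V(W(t),v_*t)$ by $-\kappa V+C$. Hence
\[
\E[V(W(T),v_*T);E]\le e^{-\kappa T}V(W,0)+C .
\]
Since $|s'-v_*T|\le1$, a large $T$ gives the first claim, even with $1/4$ in
place of $1/2$.

For large $T$ we also have $\|\Phi_Tx_W-\phi_{s'}\|_{(s')}\le\varepsilon/2$. If
$V(W(T),s')\le n^{30}$, all particles lie in the interval
$|w-s'|\le31\theta^{-1}\log n$. On this interval the weight $e^{\eta|w-s'|}$ is
at most $n^{1/4}$, so the error $n^{-1/3}$ is negligible. Outside it,
$x_{W(T)}=x^\emptyset(\cdot-s')$, and the weighted difference from $\phi_{s'}$ is
$o(1)$ by Lemma~\ref{lem-wave}. This proves the second claim.

In the regulated case let $W^-$ and $W^+$ be the free processes started from $W$
and from $W\vee vT$, with the same input. The process $W^+(t)-vt$ stays
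non-negative up to time $T$. Hence
\[
W^-(t)\le W(t)+vt\le W^+(t),\qquad t\le T .
\]
The initial state $x^+=x_W\vee\one_{(-\infty,vT)}$ of $W^+$ satisfies, as
$s_0\to\infty$,
\[
\|x^+-\phi_s\|_{(s)}\le\varepsilon\vee o(1),\qquad
\int(x^+-x_W)\le Ce^{-\eta(s-vT)}=o(1).
\]
By Proposition~\ref{prop-phase}(iii), the phases of the two initial states differ
by $o(1)$. Also $V(W\vee vT,s)\le V(W,s)$. Let $E$ be the intersection of the
events defined above for $W^-$ and $W^+$. The value of $V$ for the middle process
is at most the sum of its values for the outer two, which gives the first claim.
The second follows as in the free case, using the two-sided comparison. $\Box$

The third lemma keeps the bulk away from the boundary.

\begin{lem}\label{lem-escape}
In the stationary regulated system with $v^n\to v_*$, for each fixed $w_0$,
\[
\pr\{x_W(w_0)<1/2\}=O(n^{-20}).
\]
\end{lem}

\emph{Proof.} Let $x_0=x^\emptyset$ and $x_{m+1}=(\Psi_1x_m)\vee x^\emptyset$.
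This sequence increases to a limit $y$. We claim that $y\equiv1$. Inequalities
between functions are understood almost everywhere in this proof.

Let $z\in\cx$ satisfy $z\le y$ and $z-x^\emptyset\in L^1$. Then
$z\wedge x_m\to z$ in $L^1$, and $\Psi_1(z\wedge x_m)\le y$. Hence
$\Psi_1z\le y$. If $z$ lies in a shift of $\cU$, iteration gives
$\phi_{\Theta(z)}\le y$.

Apply this to a shift of $\phi\one_{(-\infty,M)}$ that lies below $x^\emptyset$.
It shows that the closed set $\{s:\phi_s\le y\}$ is non-empty. Suppose that this
set has a largest element $s$. For small $c>0$ let
$z=(\phi_s\vee x^\emptyset)\wedge\phi_{s+c}$. Then $\phi_s\le z\le y$, and
$z>\phi_s$ on $(-\infty,0)$. By Proposition~\ref{prop-phase}(iii),
$\Theta(z)>s$, a contradiction. So the set is unbounded above, and $y\equiv1$.

Choose $m$ with $x_m(w_0+1)>3/4$. At time $m$ the stationary system dominates the
system that starts empty and has its boundary enforced only at integer times.
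Changing the speed of the latter to $v_*$ moves its coordinates by at most
$m|v^n-v_*|<1$. After this change, $m$ applications of Lemma~\ref{lem-noise} show
that its empirical function is uniformly within $Cn^{-1/3}$ of $x_m$, with
probability $1-O(n^{-20})$. $\Box$

\emph{Conclusion of the proof of Proposition~\ref{prop-conc}.} Fix
$\delta\in(0,\delta_1/4)$, and define the shift-invariant set
\[
\cG=\{W:\ \|x_W-\phi_s\|_{(s)}\le\delta\text{ and }V(W,s)\le n^{10}
\text{ for some }s\}.
\]
For large $n$ it is non-empty, since it contains the vector of the
$(i-\frac12)/n$ quantiles of $\phi$. Put
\[
L(W)=\inf_{W'\in\cG}\osc(W'-W).
\]

Let $W$ be any state, and fix a small $c>0$. After a shift, we can choose
$W'\in\cG$ with $W\le W'\le W+L(W)+c$. Put $W''=W\vee(W'-2c)$. Then
\begin{equation}\label{eq-chain}
W\le W''\le W+(L(W)-c)^+,\qquad W'-2c\le W''\le W' .
\end{equation}
If $c$ is small enough, the second relation gives
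$\|x_{W''}-\phi_s\|_{(s)}\le\delta_1$ and $V(W'',s)\le2n^{10}$, where $s$ is the
shift associated with $W'$.

Run the processes from $W$ and $W''$ with the same input. Apply
Lemma~\ref{lem-round} to $W''$ for $N=\lceil\log^2n\rceil$ consecutive rounds,
each time with the new shift $s'$. Take $s_0$ and $n$ so large that the $o(1)$
term is below $\delta/4$. We stop if the event $E$ fails, or if $V$ exceeds
$n^{30}$ at the end of a round. In the regulated case we also stop if the shift
is below $s_0$ at the start of a round.

On the event that we have not stopped and $E$ holds, the expectation of $V$ at
the end of round $m$ is at most $2^{1-m}n^{10}+C$. By Markov's inequality, the
first two reasons for stopping have total probability $O(Nn^{-20})$. The
probability that we do not stop and the final value of $V$ exceeds $n^{10}$ is
$O(n^{-10})$. If we do not stop, the final distance from the wave is at most
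$2^{-N}\delta_1+\delta/2\le\delta$.

As for the third reason, recall that $W''(t)\ge W(t)$. At the start of a round,
the bound $x_{W(t)}(w_0)\ge1/2$ implies $\phi_s(w_0)\ge1/4$. This forces
$s\ge s_0$ if $w_0$ is large. When $W(\cdot)$ is stationary,
Lemma~\ref{lem-escape} therefore bounds the probability of the third reason by
$O(Nn^{-20})$.

Thus $W''(NT)\in\cG$ outside an event of probability $O(n^{-10})$. For the free
system this holds from any initial state, and for the regulated system it holds
in the stationary regime. By Lemma~\ref{lem-mono} and \eqref{eq-chain}, outside
that event
\begin{equation}\label{eq-gain}
L(W(NT))\le(L(W)-c)^+,\qquad\text{and}\qquad W(NT)\in\cG\ \text{ if }L(W)\le c .
\end{equation}
In any case $|L(W(NT))-L(W)|$ is at most $vNT$ plus the total size of the
components that arrived. This bound has second moment $O(n^2N^2)$.

For the free system and large $n$, the function $L$ therefore has drift at most
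$-c/2$ over time $NT$ on $\{L>c\}$, and its increments have bounded second
moments. Applying this to $L^2$ shows that the time averages of $\E L(W(t))$ are
bounded. The sublevel sets of $L$ are compact modulo shifts, and the process is
Feller by Lemma~\ref{lem-mono}. So a stationary regime exists.

In a stationary regime of either system, the increment of $L$ has mean zero. By
\eqref{eq-gain} and the Cauchy--Schwarz inequality,
\[
c\,\pr\{L>c\}\le CnN\cdot n^{-5}.
\]
The second part of \eqref{eq-gain} now gives $\pr\{W\notin\cG\}=o(n^{-3})$. On
$\cG$ we have $\|x_W-\phi_\Theta\|_{(\Theta)}\le C\delta$. In the regulated case,
Lemma~\ref{lem-escape} also shows that $\Theta$ exceeds any fixed level with
probability $1-o(n^{-3})$. Letting $\delta$ decrease and the level increase
sufficiently slowly with $n$ completes the proof. $\Box$

\subsection{Proof of Proposition~\ref{prop-exp}}\label{sec-pf-exp}

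For \eqref{eq-Xi} and \eqref{eq-drift}, shift so that $\Theta=0$, and write
$x=x_W$. On $\Omega_n$ we have $|x-x^\emptyset|\le Ce^{-\eta|w|}$, which gives
$\J^n[\Xi^3]\le C$. We use Proposition~\ref{prop-phase} with $\eta/4$ in place of
$\eta$, and denote the corresponding norm by $\|\cdot\|'$. Note that
$(1+\sum_i\xi_i)\|\Delta\|'\le C\Xi$.

If $\|\Delta\|'\le cn$ with a small $c$, then $x+\Delta/n$ lies in a ball on
which the first three derivatives of $\Theta$ are bounded. Hence
$\nabla\Theta\le C\Xi/n$, and
\begin{equation}\label{eq-Taylor}
\nabla\Theta=\frac1nD\Theta(x)\Delta+\frac1{2n^2}D^2\Theta(x)(\Delta,\Delta)
+O(\Xi^3/n^3).
\end{equation}
If $\|\Delta\|'>cn$, the Lipschitz property of $\Theta$ gives
$\nabla\Theta\le\sum_i\xi_i\le C\Xi/n$. Since $\Xi\ge cn$ in this case,
\eqref{eq-Taylor} holds trivially. This proves \eqref{eq-Xi}.

Apply $n\J^n$ to \eqref{eq-Taylor} and use \eqref{eq-sampling}. By
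\eqref{eq-cons}, $\J_x[D\Theta(x)\Delta]=D\Theta(x)H(x)=v_*$. Therefore
\[
\cA_0\Theta=v_*+\frac1n\Big(\J'_x[D\Theta(x)\Delta]
+\frac12\J_x[D^2\Theta(x)(\Delta,\Delta)]\Big)+O(n^{-2}).
\]
In the same way,
$n\J^n[(\nabla\Theta)^2]=n^{-1}\J_x[(D\Theta(x)\Delta)^2]+O(n^{-2})$.

Replacing the derivatives at $x$ by those at $\phi$ changes the coefficients of
$1/n$ by $O(\delta_n)$. To replace $\J_x$ and $\J'_x$ by $\J_\phi$ and
$\J'_\phi$, couple the samples through their quantiles. The function $\Delta$
depends continuously in $L^1$ on $(y_1,\dots,y_{d_j})$, and is locally bounded in
norm. So the integrands converge as $\delta_n\to0$. They are $O(\Xi^2)$, hence
uniformly integrable. This proves \eqref{eq-drift}.

For \eqref{eq-bdry}, return to the original coordinates. After a short time $t$
without arrivals, the empirical function is $x_W+\iota\one_{[0,vt)}$ shifted left
by $vt$. The function $x_W+\iota\one_{[0,vt)}$ lies between $x_W$ and
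$x_W(\cdot-vt)$, so it is within $O(\delta_n+t)$ of $\phi_\Theta$. By
Proposition~\ref{prop-phase}(iii), the increment of $\Theta$ equals
\[
-vt+e^{O(\delta_n+t)}\,\iota\int_0^{vt}\psi(w-\Theta)\,dw .
\]
Let $t\downarrow0$, and use $\Theta\ge1/\delta_n$. $\Box$

\subsection{Proof of Theorem~\ref{thm-free}}\label{sec-pf-free}

(i) In a stationary regime $\osc W(t)$ is tight in $t$. So the two limits in
Lemma~\ref{lem-stab} coincide, and $(\Theta(W(t))-\Theta(W(0)))/t\to v_n$. These
ratios are uniformly integrable, being bounded by the total size of the arrived
components divided by $t$. Hence $v_n=\E\,\cA\Theta$. The complement of
$\Omega_n$ contributes at most $Cn\cdot n^{-3}$ to this expectation. Now apply
\eqref{eq-drift}.

(ii) On $\Omega_n$ we have $|\bar W-\Theta-\bar\phi|\le C\delta_n$, which gives
the first claim. For the second, work in the norm $\|\cdot\|'$ and define
\[
G(x)=\int_0^\infty\!\!\int\big(\Psi_tx-\phi_{\Theta(x)}\big)^2\,dw\,dt .
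\]
By Proposition~\ref{prop-phase}, $G$ is bounded, holomorphic and $L^1$-continuous
on a ball around $\phi$. For real $x$ it is invariant under small shifts, and
\[
DG(x)H(x)=-\int(x-\phi_{\Theta(x)})^2 .
\]
Put $G(W)=G(x_W(\cdot+\Theta))$ if the argument lies in the ball, and $G(W)=0$
otherwise. This function is bounded and shift-invariant, so $|\cA G|\le Cn$ and
$\E\,\cA G=0$. On $\Omega_n$, a first-order Taylor expansion has remainder
$O(\Xi^2/n^2)$, by the argument used for \eqref{eq-Taylor}. It gives
$\cA G=-\int(x_W-\phi_\Theta)^2+O(1/n)$. Taking expectations proves the claim.

(iii) Write
\[
\Theta(W(nt))-\Theta(W(0))-nv_*t=\int_0^{nt}(\cA\Theta-v_*)\,ds+M_n(t),
\]
where $M_n$ is a martingale. We use Propositions~\ref{prop-conc} and
\ref{prop-exp}, and stationarity. The integral converges to $\gamma t$ in $L^1$,
uniformly on compact sets. Also $\langle M_n\rangle_t\to\Sigma t$ in $L^1$, and
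the expected sum of the cubes of the jumps of $M_n$ on $[0,t]$ is $O(1/n)$. The
martingale functional central limit theorem \cite[Theorem 7.1.4]{EK} gives
$M_n\Rightarrow\sqrt\Sigma B$.

It remains to pass from $\Theta$ to $\bar W$. Take a grid of mesh $n^{-1/2}$ in
$[0,nt]$. With probability tending to $1$, the event $\Omega_n$ holds at all of
its $O(n^{3/2})$ points, and there $\bar W=\Theta+\bar\phi+o(1)$. Both $\bar W$
and $\Theta$ are non-decreasing in time, and the limit process is continuous. So
the same relation holds uniformly on $[0,nt]$. $\Box$

\subsection{Proof of Theorem~\ref{thm-crit}}\label{sec-pf-crit}

Write $v=v^n$ and $\epsilon=v-v_n$. Since $a>0$, we have $1/n=O(\epsilon)$.
Theorem~\ref{thm-free}(i) then gives $|v-v_*|=O(\epsilon)$ and
$v-v_*-\gamma/n=\epsilon+o(\epsilon)$. Put
\[
U=\Theta-\frac1\beta\log\frac{\psi_-v_*}{\epsilon},\qquad\text{so that}\qquad
\psi_-v_*e^{-\beta\Theta}=\epsilon\,e^{-\beta U}.
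\]
For random variables in the stationary regime, we write $A\simeq A'$ if
$\E|A-A'|=o(\epsilon)$.

The function $\Theta$ is bounded below on $\R_+^n$. All test functions below are
therefore Lipschitz, uniformly in $n$. So the complement of $\Omega_n$
contributes only $O(n^{-2})=o(\epsilon)$ to their generators in $L^1$.

\emph{Step 1: the phase.} Let $g$ be bounded with two bounded continuous
derivatives, and let $F'=g$. By Proposition~\ref{prop-exp}, on $\Omega_n$
\begin{equation}\label{eq-F}
\cA F(U)=g(U)\big[(\psi_-+o(1))v\iota-\epsilon\big]+\frac\Sigma{2n}g'(U)
+o(\epsilon).
\end{equation}
Take $g=1$ and use $\E\iota=1-\rho_n$. This proves (i). It follows that
$\E\iota=O(\epsilon)$ and $U=\Theta-b_n+o(1)$, and that
\begin{equation}\label{eq-F2}
\cA F(U)\simeq g(U)(\psi_-v_*\iota-\epsilon)+\frac\Sigma{2n}g'(U).
\end{equation}

\emph{Step 2: the idle servers.} Let $Y=\frac1n\sum_ie^{-\beta W_i}\le1$. On
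$\Omega_n$ we have $Y=o(1)$. By the definition of $\beta$, uncanceled jumps would
give $Y$ the drift $-\beta v_*Y$. Hence
\begin{equation}\label{eq-Y}
\cA Y=\beta(v-v_*)Y-\beta v\iota+R\simeq R-\beta v_*\iota,
\end{equation}
where
\[
R=\beta\int e^{-\beta w}Q^n(w)\,dw,\qquad
Q^n(w)=\J^n\big[\#\{i:y_i'\le w<y_i+\xi_i\}\big].
\]
In particular $\E R=O(\epsilon)$. We claim that
\begin{equation}\label{eq-R}
R\simeq\beta v_*e^{-\beta\Theta}.
\end{equation}

We have $Q^n=Q(x_W)+O(1/n)$ and $0\le Q^n\le C(1-x_W)^2$. Split $R=R_M+R^M$,
where $R_M$ is the part of the integral over $w<\Theta-M$. For fixed $M$,
uniformly on $\Omega_n$,
\begin{equation}\label{eq-RM}
e^{\beta\Theta}R^M\to\beta\int_{-M}^\infty e^{-\beta w}Q(\phi)(w)\,dw>0 .
\end{equation}
It follows that $\E e^{-\beta\Theta}=O(\epsilon)$.

To bound $R_M$, put $\zeta=\eta/2$ and
\[
Y_1=\frac1n\sum_ie^{-(\beta-\zeta)W_i},\qquad Y_2=Y_1e^{-\zeta\Theta}.
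\]
On $\Omega_n$, for $w<\Theta-M$, we have
$1-x_W(w)\le Ce^{-\zeta M}e^{\zeta(w-\Theta)}$. Applying this to one of the two
factors in the bound on $Q^n$ gives
\begin{equation}\label{eq-RM2}
R_M\le Ce^{-\zeta M}Y_2 .
\end{equation}
We now estimate $\cA Y_2$ on $\Omega_n$, by the product rule. Use
Lemma~\ref{lem-tail} with exponent $\beta-\zeta$ and with $s$ equal to $\Theta$
minus a large constant. It gives
\[
\cA Y_1\le-\tfrac\kappa2Y_1+Ce^{-(\beta-\zeta)\Theta}.
\]
Next, $\dot\Theta\ge-v$ and \eqref{eq-drift} give
$\cA e^{-\zeta\Theta}\le C\epsilon\,e^{-\zeta\Theta}$. Finally, on $\Omega_n$
every particle satisfies $e^{\eta|W_i-\Theta|}\le Cn$, so
$\Xi\le Cn^{1/4}\exp(\frac\eta2\sum_i\xi_i)$. By \eqref{eq-Xi}, the cross term
$n\J^n[\nabla Y_1\nabla e^{-\zeta\Theta}]$ is at most $Cn^{-3/4}Y_2$. Altogether,
for large $n$,
\[
\cA Y_2\le-\tfrac\kappa4Y_2+Ce^{-\beta\Theta}\quad\text{on }\Omega_n .
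\]
Taking expectations gives $\E Y_2=O(\epsilon)$. Now \eqref{eq-R} follows from
\eqref{eq-RM}, \eqref{eq-RM2} and \eqref{eq-norm}, by letting first $n\to\infty$
and then $M\to\infty$.

\emph{Step 3: the stationary law.} We have $\cA[g(U)Y]\simeq g(U)\cA Y$. Indeed,
on $\Omega_n$ we have $|\cA g(U)|\le C(\epsilon+\iota)$ and $Y=o(1)$. The cross
term is at most
\[
\frac Cn\,\J^n\Big[\Xi\sum_ie^{-\beta y_i}\Big]\le\frac Cn\sqrt Y=o(\epsilon).
\]
Combining this with \eqref{eq-F2}, \eqref{eq-Y} and \eqref{eq-R}, the idle
fraction cancels, and we obtain
\begin{equation}\label{eq-key}
\cA\Big[F(U)+\frac{\psi_-}\beta g(U)Y\Big]\simeq
\epsilon\Big[g(U)\big(e^{-\beta U}-1\big)+\frac{g'(U)}{\beta a_n}\Big].
\end{equation}
The left side has mean zero. Put $\Gamma_n=e^{-\beta U}$. The choice $g=1$ gives
$\E\Gamma_n\to1$, so the sequence $\Gamma_n$ is tight on $[0,\infty)$. The choice
$g(u)=\exp(-\lambda e^{-\beta u})$, with $\lambda>0$, gives
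\[
\E\Big[e^{-\lambda\Gamma_n}\Big(\Big(1+\frac\lambda{a_n}\Big)\Gamma_n-1\Big)\Big]
\to0 .
\]
So the Laplace transform $\chi$ of any limit point satisfies
$(1+\lambda/a)\chi'=-\chi$ and $\chi(0)=1$. Hence
$\chi(\lambda)=(1+\lambda/a)^{-a}$, which is read as $e^{-\lambda}$ if
$a=\infty$. Thus $\Gamma_n\Rightarrow\Gamma$, and $U\Rightarrow Z$. On $\Omega_n$
the function $x_W$ is uniformly close to $\phi_\Theta$. The stationary law is
unique, hence exchangeable. This proves (ii).

\emph{Step 4: the dynamics.} Let $a<\infty$, so that
$n\epsilon\to\mu=a\beta\Sigma/2$. Apply Dynkin's formula on $[0,nt]$ to
$U+\psi_-Y/\beta$, and use \eqref{eq-key} with $g=1$.

The martingale part of $U$ converges to $\sqrt\Sigma B$, as in
Section~\ref{sec-pf-free}. The same argument applies conditionally on initial
events whose probabilities are bounded below, so $B$ is independent of the limit
of $U(0)$. The martingale part of $Y$ vanishes, because
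$n\J^n[(\nabla Y)^2]\le CY/n$ and $\E Y\to0$.

The grid argument of Section~\ref{sec-pf-free} still applies, since $W(t)+vt$ is
non-decreasing. It shows that $Y\to0$ in probability, uniformly on $[0,nt]$.
Therefore
\[
U(nt)=U(0)+n\epsilon\int_0^te^{-\beta U(ns)}\,ds+N_n(t),
\]
where $N_n(t)\Rightarrow\sqrt\Sigma B(t)-\mu t$. This equation has the explicit
solution
\[
e^{\beta U(nt)}=e^{\beta N_n(t)}\Big(e^{\beta U(0)}
+\beta n\epsilon\int_0^te^{-\beta N_n(s)}\,ds\Big).
\]
By the continuous mapping theorem, $U(nt)$ converges to the stated diffusion.
Finally, the grid argument gives $\bar W=\Theta+\bar\phi+o(1)$ uniformly on
$[0,nt]$. This proves (iii). $\Box$

\section{Discussion}\label{sec-discussion}

The constant $\gamma$ vanishes for work-conserving systems. In general it is
given by \eqref{eq-const}, but we have not evaluated it or determined its sign in
a non-work-conserving example. Its sign decides whether a large finite system has
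more or less capacity per server than the mean-field limit predicts.

Theorem~\ref{thm-crit} concerns convergence in distribution. We have not proved
convergence of moments. We have also left out the case $a=0$, which leads to
conventional heavy traffic. For the free system we did not need, and did not
prove, uniqueness of the stationary regime. It holds under the small-set
condition of \cite[Theorem A.1]{St25}.

Some condition like Assumption~\ref{ass}(iii) is needed for
Proposition~\ref{prop-phase}. If all sizes are integers, the mean-field equation
splits over the residue classes modulo $1$, and each class can have its own
phase. It would be interesting to find the critical limit in that case. It would
also be interesting to treat heavy-tailed sizes, for which the constant $\Sigma$
may be infinite and we expect a different width of the critical window.

\end{document}
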